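\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\title{Consistent digital line segments in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consistent system of digital line segments joins every two grid points by a
grid path, so that subpaths of segments are segments and every segment can be
prolonged. In the plane, Christ, P\'alv\"olgyi and Stojakovi\'c gave such a system
in which segments of length $n$ stay within Hausdorff distance $O(\log n)$ of the
Euclidean ones. In $\Z^3$, no system with distance $o(n)$ was known. We construct
one with distance $O(\log n)$. We also prove a lower bound of $\Omega(\log n)$ in
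every dimension $d\ge2$, so the construction is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Two Euclidean segments that have separated never meet again. Rounding them to a
grid destroys this property, and one may ask how much accuracy has to be given up
to keep it. We consider the graph on $\Z^d$ in which points at distance one are
adjacent. Following~\cite{CKNT09,CPS12}, a \emph{consistent digital line segments
system (CDS)} assigns to all $p,q\in\Z^d$ a digital segment $S(p,q)$, subject to
five axioms.

\begin{enumerate}
\item[(S1)] \emph{Grid path property:} $S(p,q)$ is a grid path with ends $p$ and $q$.
\item[(S2)] \emph{Symmetry property:} $S(p,q)=S(q,p)$.
\item[(S3)] \emph{Subsegment property:} If $r\in S(p,q)$, then $S(p,r)\subseteq S(p,q)$.
\item[(S4)] \emph{Prolongation property:} $S(p,q)\subseteq S(p,r)$ for some $r\notin S(p,q)$.
\item[(S5)] \emph{Monotonicity property:} A coordinate in which $p$ and $q$ agree is
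constant on $S(p,q)$.
\end{enumerate}

The inclusions are inclusions of paths. It follows that every coordinate is
monotone along a segment. We write $\overline{pq}$ for the Euclidean segment,
$|\overline{pq}|$ for its length and $H$ for the Hausdorff distance. The accuracy
we aim for is the following.

\begin{enumerate}
\item[(H)] \emph{Small Hausdorff distance property:}
$H(\overline{pq},S(p,q))=O(\log|\overline{pq}|)$ whenever $|\overline{pq}|\ge2$.
\end{enumerate}

The subject goes back to Luby~\cite{Luby}. Chun et al.~\cite{CKNT09} achieved (H)
in every dimension for \emph{rays}, that is, for segments with one fixed end. For
complete systems, Christ, P\'alv\"olgyi and Stojakovi\'c derived segments from a
total order on the integers and obtained the following.

\begin{theorem}[\cite{CPS12}]
Some CDS in $\Z^2$ satisfies \textnormal{(H)}.
\end{theorem}

This is optimal, as shown by H\aa stad (see~\cite{Luby}) and in~\cite{CKNT09}.
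In higher dimensions the construction of~\cite{CPS12} works for each orthant of
directions separately, but different orthants disagree on their common faces.
Chiu and Korman~\cite{CK18} determined the orders for which they agree. These
orders are invariant under a shift by $2$, and they give linear Hausdorff distance.
Whether distance $o(n)$ is possible for segments of length $n$ in some dimension
$d\ge3$ is stated as an open problem in~\cite{CK18}. We settle the case $d=3$.

\begin{theorem}\label{t:main}
Some CDS in $\Z^3$ satisfies \textnormal{(H)}.
\end{theorem}

The planar lower bound does not carry over automatically, since the prolongation
of a planar segment may leave its plane. Chiu, Korman, Suderland and
Tokuyama~\cite{CKST22} pointed this out and proved the bound
$\Omega(\log^{1/(d-1)}n)$, which holds even for rays. For complete systems we
remove the loss in the exponent.

\begin{theorem}\label{t:lower}
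There is an absolute constant $c>0$ such that every CDS in $\Z^d$, $d\ge2$, has
arbitrarily long segments with $H(\overline{pq},S(p,q))>c\log|\overline{pq}|$.
\end{theorem}

Hence the best possible distance in $\Z^3$ is $\Theta(\log n)$. In
Section~\ref{s:def} we deduce Theorem~\ref{t:main} from a statement about total
orders, Lemma~\ref{l:key}, whose proof occupies
Sections~\ref{s:move}--\ref{s:gaps}. Theorem~\ref{t:lower} is proved in
Section~\ref{s:lower}. We obtain no upper bound for $d\ge4$, and we comment on this
in Section~\ref{s:high}.

\section{Digital line segments derived from dyadic orders}\label{s:def}

Logarithms are binary, $\{x\}$ is the fractional part of $x$, and
$\varphi=(1+\sqrt5)/2$. A set $X\subseteq\Z$ is \emph{balanced} if there is a
$\rho$ such that $|X\cap I|=\rho|I|+O(\log(|I|+2))$ for all intervals $I$. When we
call the sets of a family balanced, the implied constant is the same for all of
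them. This property is preserved by complements, by disjoint unions of $O(1)$
sets, by changing $O(1)$ elements, and by pointwise limits. We use the classical
fact that the sets
\begin{equation}\label{e:golden}
\bigl\{i\in\Z:\ \{i\varphi\}\in U\bigr\},\qquad U\text{ a union of $O(1)$ intervals},
\end{equation}
are balanced~\cite[Chapter~2, Theorem~3.4]{KN74}.

A total order on $\Z$ is \emph{dyadic} if there are partitions
$\mathcal C_0=\{\Z\},\mathcal C_1,\ldots$ of $\Z$ into intervals of this order,
called \emph{cells}, such that each cell of $\mathcal C_k$ is a union of at most
two cells of $\mathcal C_{k+1}$ and consists of $O(1)$ residue classes modulo
$2^k$. The basic example is the \emph{van der Corput order}, which compares two
integers by their lowest differing $2$-adic digit. An order stays dyadic if we
reverse it, or if we apply a map $n\mapsto\pm n+n_0$.

\begin{obs}\label{o:dyadic}
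The initial segments of a dyadic order are balanced.
\end{obs}

Indeed, an initial segment is a disjoint union of at most one cell from each of
$\mathcal C_0,\ldots,\mathcal C_k$ and a subset of one more cell of
$\mathcal C_k$, and we can take $k=\lceil\log|I|\rceil$.

Consider an alternating sequence of \emph{times} and \emph{gaps}, both numbered by
$\Z$, where gap $g$ lies halfway between the times $g-1$ and $g$. A \emph{range} is
a finite set of consecutive members of this sequence. A \emph{track} consists of a
set $X$ of \emph{open} gaps, a set $Y$ of \emph{marked} times, and a \emph{height}
function $z:\Z\to\Z$ on the times that increases by one across each open gap and
does not change across the others. The \emph{data} of a track on a range $R$ are the
height at which it enters $R$ and the numbers $|X\cap R|$ and $|Y\cap R|$.

\begin{lemma}\label{l:key}
There are dyadic orders $\prec_X$ and $\prec_Y$ such that for every dyadic order
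$\prec_0$ there is a family $\mathcal T$ of tracks with the following properties.
\begin{itemize}
\item[\textnormal{(T1)}] On every range, the data of an arbitrary track are attained by a
track of $\mathcal T$. Two tracks of $\mathcal T$ with the same data on a range agree
on that range.
\item[\textnormal{(T2)}] The sets $X$ and $Y$ of the tracks of $\mathcal T$ are balanced.
\item[\textnormal{(T3)}] $\mathcal T$ contains every track for which
\begin{itemize}
\item $z$ is constant and $Y-z$ is an initial segment of $\prec_0$, or
\item $X=\Z$ and $Y$ is an initial segment of $\prec_Y$, or
\item $Y\in\{\emptyset,\Z\}$ and $X$ is an initial segment of $\prec_X$.
\end{itemize}
\end{itemize}
\end{lemma}

The point is that the order governing $Y$ depends on the height when all gaps are
closed, but not when all are open. This dependence is exactly the disagreement
between two orthants.

\begin{proof}[Proof of Theorem~\ref{t:main}]
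Up to sign, every direction lies in the cone spanned by one of the four \emph{types}
\[
(a,b,c)=(e_1,e_2,e_3),\quad(-e_1,e_2,e_3),\quad(-e_2,e_1,e_3),\quad(-e_2,-e_1,e_3).
\]
For each type we will define a family of two-way infinite paths with steps
$a,b,c$, called \emph{lines}. A step starting at $x$ is \emph{even} or \emph{odd}
according to the parity of $x_1+x_2+x_3$. Its \emph{level} is
$\lfloor\langle a+b+c,\mu\rangle/2\rfloor$, where $\mu$ is its midpoint. Along a
line the even steps have consecutive levels, and so do the odd steps.

Give $\pm e_i$ the weight $\pm i$; each type is listed by increasing weight. For
orthogonal steps $u,v$, the \emph{side} $(u|v)$ consists of the paths with steps $u$
and $v$ in which all $v$-steps are even if $v$ is heavier than $u$, and odd otherwise.
Reversing a path negates the weights and changes the parity of every step, so it
identifies $(u|v)$ with $(-u|{-v})$.

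A type with steps $u,v,w$ has a \emph{corner} at each of them, and the corner at
$u$ has the two sides $(u|v)$ and $(u|w)$. Up to reversal, the four corners at
$\pm e_i$ correspond to the quadrants $(\pm e_j,\pm e_k)$, and neighbouring
quadrants share one side. Going around this cycle, we let each corner \emph{own}
one of its sides and \emph{borrow} the other, so that each side has one owner.

The owner of $(u|v)$ will specify a dyadic order. The \emph{lines of the side} are
those paths in it for which the levels of the $v$-steps, computed in the owner's
type, form an initial segment of this order. Suppose that a corner owns $(u|v)$ and
borrows $(u|w)$. Up to reversal, the owner of $(u|w)$ has steps $u,-v,w$. A $w$-step
of level $\tau$ starting at $x$ therefore has level $\tau-\langle v,x\rangle$ for
the owner, or $-1$ minus this number after reversal. So there is a dyadic order
$\prec_0$ such that the lines of the borrowed side are given by initial segments of
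$\prec_0$ in the variable $\tau-\langle v,x\rangle$.

\emph{The corner at $b$.} Let it own $(b|v)$ and borrow $(b|w)$, where
$\{v,w\}=\{a,c\}$. Its lines have only odd $a$-steps and only even $c$-steps. Regard
the steps of the parity allowed for $w$ as times, numbered by their levels, and the
other steps as gaps. The lines are the paths that follow a track of $\mathcal T$:
they go in direction $w$ at marked times, in direction $v$ at open gaps and in
direction $b$ otherwise, and $z=\langle v,x\rangle$. On the owned side we specify
$\prec_X$, rewritten in terms of levels. By (T3), all lines of both sides are present.

Property (T3) also provides a dyadic order $\prec_a$ such that the following paths
are present: all odd steps are $a$, and the even steps are $c$ on an initial
segment of $\prec_a$ and $b$ elsewhere. This order is a shift of $\prec_X$ or
$\prec_Y$.

\emph{The corner at $a$.} Let it own $(a|v)$ and borrow $(a|w)$, where
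$\{v,w\}=\{b,c\}$. On the owned side we specify $\prec_a$ if $v=c$, and its reverse
if $v=b$. Take an initial segment $I$ of this order and an initial segment $I_0$ of
the borrowed order $\prec_0$. They define a line through each point as follows. All
odd steps are $a$. An even step of level $\tau$ starting at $x$ is $v$ if
$\tau\in I$. Otherwise it is $w$ if $\tau-\langle v,x\rangle\in I_0$, and $a$ if not.

Note that $\tau-\langle v,x\rangle$ numbers consecutively the even steps other than
$v$. So on a finite stretch with a given first point, the number of $v$-steps can
be prescribed and determines their positions, and then the same holds for the
$w$-steps. Taking $I_0=\emptyset$ or $I=\emptyset$ gives the lines of the two
sides, and taking $I_0=\Z$ gives lines of the corner at $b$.

\emph{The corner at $c$} is symmetric, with the parities exchanged. All specified
orders come from $\prec_X$ and $\prec_Y$, which do not depend on $\prec_0$, so the
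definition is not circular.

Let $q-p=n_aa+n_bb+n_cc$ with non-negative coefficients, and let a monotone path
from $p$ to $q$ have $N_o$ odd and $N_e$ even steps. A line of the corner at $a$ joins
$p$ to $q$ if and only if $n_a\ge N_o$. For the corner at $c$ the condition is
$n_c\ge N_e$. For the corner at $b$ it is $n_a\le N_o$ and $n_c\le N_e$, by (T1).
One of these conditions always holds, and within a corner the path from $p$ to $q$
is unique. If the corner at $a$ and another corner both apply, then $n_a=N_o$, so we
may take $I_0=\Z$ and the path belongs to the corner at $b$. The same holds for
$c$. Hence all lines of the type through $p$ and $q$ agree between these points.
We let $S(p,q)=S(q,p)$ be this path.

If two types apply to $p,q$, then either the path is parallel to an axis, or it
has just two kinds of steps $u,v$. In the second case $p$ and $q$ lie on a line of
$(u|v)$ or of $(v|u)$, and this line belongs to both types. So $S(p,q)$ is well
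defined. Every subpath of a line is a segment, and lines are monotone and
infinite in both directions. This gives (S1)--(S5).

By (T2) and Observation~\ref{o:dyadic}, for each line there is a vector $\rho$ such
that any $m$ consecutive steps add up to $m\rho+O(\log(m+2))$. Thus on a segment
with $n$ steps, the $m$-th point is within $O(\log(n+2))$ of $p+\frac mn(q-p)$,
which is (H).
\end{proof}

\section{Turning one order into another}\label{s:move}

We need to rearrange an order gradually, so that each exchange of two elements can
be charged to a position between them. The golden ratio allows many exchanges to
share one position.

For $x=n\varphi+m\in\Z[\varphi]$ put $\ind x=n$. Let $E$ be a set whose elements have
positions $t(e)\in\R$. A \emph{labelling of scale $Q$} is a map $A:E\to\Z[\varphi]$ with
\[
A(e)=O(1),\qquad \ind A(e)=t(e)/Q+O(1).
\]
An example is $A(e)=\{\varphi\lfloor t(e)/Q\rfloor\}$. If $A$ has scale $Q$, then $2A$
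has scale $Q/2$.

To \emph{sort} an ordered set by a function means to order it by the values of this
function, keeping the old order in case of a tie. Suppose that $A$ is
non-decreasing on $(E,<)$. Sorting $E$ by $B$ is called a \emph{move of scale $Q$} if
one of the labellings $A,B$ has scale $Q$ and the other has scale $Q$ or $Q/2$.

\begin{lemma}\label{l:move}
For a move of scale $Q$ there are total orders $<_\delta$ on $E$, $\delta\in\R$, and a
\emph{critical value} $\delta(e,f)\in\Z[\varphi]$ for each pair inverted by the move, such
that the following hold.
\begin{itemize}
\item[\textnormal{(i)}] The order $<_\delta$ differs from $<$ exactly on the inverted
pairs with $\delta(e,f)<\delta$.
\item[\textnormal{(ii)}] We have $\delta(e,f)=O(1)$ and
$Q\ind\delta(e,f)=\bar t+O(Q)$, where $\bar t$ is a weighted mean of $t(e)$ and
$t(f)$. Both weights exceed $0.23$, and they exceed $0.38$ if $A$ and $B$ have
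the same scale.
\item[\textnormal{(iii)}] Both $<_\delta$ and its right limit $<_{\delta+}$ refine
the order given by a function $\theta_\delta$ of the form
$\max(\alpha A,\beta B+\delta)$ or $\min(\alpha A,\beta B-\delta)$, with constants $\alpha,\beta>0$.
\item[\textnormal{(iv)}] If $A$ and $B$ each take values in an interval of length
$1/30$, then the critical values lie in an interval of length $1/4$.
\end{itemize}
The implied constants depend only on those of $A$ and $B$.
\end{lemma}

\begin{proof}
We have $\ind(\varphi x)=x-(\ind x)/\varphi$. Write $\{A,B\}=\{F,F'\}$, where $F'$ has
scale $Q$ and $F$ has scale $Q/j$ with $j\in\{1,2\}$. Since $j+1/\varphi=\varphi^j$,
\[
\ind\bigl(F(e)-\varphi F'(f)\bigr)=\frac{j\,t(e)+t(f)/\varphi}{Q}+O(1)
=\varphi^j\,\frac{\bar t}{Q}+O(1),
\]
where $t(f)$ has weight $\varphi^{-j-1}$ in $\bar t$. Multiplying the argument by
$(-\varphi)^j$ removes the factor $\varphi^j$. So there are
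$\{\alpha,\beta\}=\{\varphi^j,\varphi^{j+1}\}$ and a sign $\kappa$ such that
$\kappa(\alpha A(e)-\beta B(f))$ satisfies the estimates of (ii) for all $e,f$.

Let $\theta_\delta$ be the maximum in (iii) if $\kappa=1$ and the minimum if
$\kappa=-1$, and obtain $<_\delta$ from $<$ by sorting by $\theta_\delta$. Take $e<f$, so
that $A(e)\le A(f)$. If $B(e)\le B(f)$, then $\theta_\delta(e)\le\theta_\delta(f)$ for
all $\delta$. If $B(e)>B(f)$, then $\theta_\delta(e)>\theta_\delta(f)$ holds exactly when
\[
\delta>\alpha A(f)-\beta B(e)\quad(\kappa=1),\qquad\qquad
\delta>\beta B(f)-\alpha A(e)\quad(\kappa=-1).
\]
This gives (i) and (ii). Statement (iii) follows from the continuity of
$\theta_\delta$ in $\delta$, and (iv) from $\alpha+\beta<7$.
\end{proof}

We also allow a move to act simultaneously on several disjoint intervals of an
order, called \emph{blocks}. The lemma is then applied in each block.

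\section{The order of the slots}\label{s:slots}

We begin the proof of Lemma~\ref{l:key}. A \emph{slot} is a pair $(n,z)\in\Z^2$; it has
time (or position) $n$ and \emph{colour} $n-z$. A track passes through the slots
$(n,z(n))$. The \emph{base order} compares slots by their colours under $\prec_0$, and
slots of equal colour by time. The plan is to open the gaps gradually while changing the
base order into one that no longer depends on the height. Two slots may be exchanged only
when a gap between them is opened. In this section we describe the changes, and in
the next one we assign gaps to them.

Let $\mathcal C_k$ be the partitions belonging to $\prec_0$. Shifting their indices,
we may assume $\mathcal C_1=\{\Z\}$. The \emph{rank} of an integer $i$ is the exponent
of $2$ in $3i+1$. It is always finite, and the integers of rank at least $j$ form a
residue class modulo $2^j$. Let $P_0$ be a large power of two, an absolute constant
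to be fixed later, and let $P_k=2^kP_0$.

\medskip\noindent{\bf Units and bands.}
The \emph{$k$-window} number $i$ is the interval with centre $P_k(i+1/3)$ and radius
$P_k/30$. A $k$-window and a $(k+1)$-window are more than $P_k/5$ apart. In every
$k$-window we choose eight gaps of rank $k+2$, the \emph{$k$-borders}. We choose them
with period $P_k$, congruent to each other modulo $2^{k+6}$, and more than
$P_k/200$ apart. Define a function $\pi_k$ on the times, with values
\[
-1,\ -2,\ -1,\ 0,\ 1,\ 2,\ 1
\]
on the seven pieces between the borders of a window, and $0$ elsewhere.

Consider a slot of time $n$ whose colour lies in $C\in\mathcal C_k$. Put $s=0$ if the
colour lies in the first cell of $\mathcal C_{k+1}$ inside $C$, and $s=1$ otherwise. The
slot is \emph{low} if $s+\pi_k(n)<0$, \emph{high} if $s+\pi_k(n)>1$, and \emph{middle}
otherwise. A \emph{$k$-unit} consists of the low slots of one cell in one window, or of
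the high slots of one cell in one window, or of the middle slots of one cell between
two consecutive pieces on which $\pi_k=-2$. A unit gets the number of its window; for a
middle unit we take the left one. As $\mathcal C_1=\{\Z\}$, membership in a $0$-unit
depends only on the time.

\begin{obs}\label{o:count}
Consider the tracks all of whose open gaps have rank at least $k+2$. Each of them meets
every $k$-unit and every $(k+1)$-unit. The number of its slots in the intersection of a
$k$-unit and a $(k+1)$-unit is $O(1)$, does not depend on the track, and does not change
when both units are shifted by $2P_k$ in time.
\end{obs}

To see this, cut the times at all gaps of rank at least $k+2$ into \emph{tiles} of length
$2^{k+2}$. On a tile, the height, $\pi_k$ and $\pi_{k+1}$ are constant, and the colours
run through all residues modulo $2^{k+2}$.

For a power of two $Q\ge P_k$, a \emph{band of period $Q$} is a set of $k$-units of
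the same cell and the same kind whose numbers $i$ form a residue class modulo $Q/P_k$.
Unless stated otherwise, its units are arranged by the labels
$\{\varphi\lfloor iP_k/Q\rfloor\}$. By adding integers to these labels, and doubling
them where necessary, we describe any concatenation of at most six bands of periods $Q$
and $2Q$ by a labelling of scale $Q$. Its constants do not depend on $P_0$ or $\prec_0$.

Let $G^Q$ be the band of low $k$-units of the first cell whose numbers have rank at
least $\log(Q/P_k)$. Then $L^{2Q}=G^Q\setminus G^{2Q}$ is a band of period $2Q$. We say
that $G^Q$ forms a \emph{lower ladder} if it is arranged as
\[
\ldots,\ L^{8Q},\ L^{4Q},\ L^{2Q},
\]
and we call these bands its \emph{rungs}. An \emph{upper ladder} is formed in the same
way from the high units of the last cell, with the rungs in the opposite sequence.
Each rung is still arranged by increasing labels.

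Arrange all $k$-units by their cells, and within a cell take the low, the middle and
the high band of period $P_k$, in this sequence. Then turn the first and the last of
all these bands into ladders. Let $\psi_k(e)$ be the place of the unit of a slot $e$ in
this arrangement. The order $<_k$ compares slots lexicographically by
\[
\psi_k,\ \psi_{k+1},\ \pi_k,\ \psi_{k+2},\ \pi_{k+1},\ \psi_{k+3},\ \pi_{k+2},\ \ldots,
\]
and by the base order if all of these agree. If no $j$-border lies between two slots,
then $\pi_j$ agrees on them, and $\psi_j$ either agrees on them or orders them as their
colours. Every gap has finite rank, so on any fixed pair $<_k$ coincides with the base
order for all large $k$.

\medskip\noindent{\bf The stages.}
We perform stages $k=\ldots,2,1,0$, where stage $k$ turns $<_{k+1}$ into $<_k$. Write
$P=P_k$, and call the objects of index $k+1$ \emph{old} and those of index $k$
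\emph{new}. The letters $G,L$ refer to old units and $\hat G,\hat L$ to new ones. By
convention, $L^{2P}=\emptyset$ and $G^P=G^{2P}$.

\begin{itemize}
\item[] \emph{Step 0.} Sort each old middle unit by $\pi_k$.
\item[] \emph{Step 1.} Leave the two old ladders in place. In each cell of
$\mathcal C_k$, sort the remaining slots into the new low, middle and high bands of
period $P$. This is a move of scale $2P$.
\item[] \emph{Step 2.} For $Q=2P,4P,\ldots$ make the move of scale $Q$
\[
L^Q,\ \hat G^{Q/2}\quad\longrightarrow\quad\hat G^Q,\ \hat L^Q,\ L^Q.
\]
In the limit, the order begins with
$\ldots,\hat L^{8P},L^{8P},\hat L^{4P},L^{4P},\hat L^{2P}$.
\item[] \emph{Step 3.} For $Q=\ldots,4P,2P$ make the move of scale $Q$
\[
G^Q,\ \hat L^Q,\ L^Q\quad\longrightarrow\quad\hat L^Q,\ G^{Q/2}.
\]
Here the block is preceded by the ladder $\hat G^Q$ and followed by
$\hat L^{Q/2},L^{Q/2},\ldots,\hat L^{2P}$. As $Q\to\infty$, these orders have the same
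limit as those of Step~2.
\item[] \emph{Step 4.} Sort the slots of $G^{2P}$ into the adjacent new middle band.
This is a move of scale $P$.
\end{itemize}

Each move of Steps 2--4 is made simultaneously at the upper end of the order, with the
sequence of bands mirrored. At the end the new units are arranged by $\psi_k$. Steps
1--4 never change the order inside a new unit, because a new middle unit contains at
most one unit of each old ladder, and these stay first and last in it. So the result
is indeed $<_k$.

\medskip\noindent{\bf The end of the process.}
After stage $0$ we make \emph{closing moves} of scales $Q=2P_0,4P_0,\ldots$. The move of
scale $Q$ replaces every band of period $Q/2$ by its two bands of period $Q$, in van der
Corput order. In the limit, the middle band and each rung are in van der Corput order.
The \emph{last step} sorts each $0$-unit by $\lfloor n/2\rfloor$.

\medskip
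During every move of scale $Q$, the order begins with a lower ladder and ends with an
upper ladder that are not touched and have rungs of periods $2Q,4Q,\ldots$. They consist
of old units in Steps 1 and 2, of new units in Steps 3 and 4, and of $0$-units in the
closing moves. We call them the \emph{supporting ladders} of the move. Steps 2 and 3 are
there only to ensure that such ladders always exist. For a move in a stage we call the
windows of its supporting ladders \emph{forbidden}. A closing move has no forbidden windows.

\begin{lemma}\label{l:sep}
Between the times of two slots inverted by a move of scale $Q$ there is an interval of
length $Q/400$ that meets no forbidden window.
\end{lemma}

\begin{proof}
Let $I$ be the interval between the two times.

\emph{Step 1.} If $I$ meets no new window, the slots lie in the same new middle unit and
are not inverted. So $I$ meets a new window. If $|I|\ge P/200$, we take a subinterval of
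this length that meets the window; it misses all old windows. If $|I|<P/200$, the slots
lie in old middle units with the same number, so after Step~0 they are ordered
lexicographically by $(s,\pi_k)$. At most one border separates them, so their values of
$\pi_k$ differ by at most one. Hence $s+\pi_k$ does not decrease from the smaller slot
to the larger one. If they are of the same kind, they lie in the same new unit. Thus
they are not inverted.

\emph{Steps 2 and 3.} The slots lie in different windows of $G^{Q/2}\cup\hat G^{Q/2}$,
and these windows include the forbidden ones. Any two of them are more than $Q/10$
apart. This is clear for $Q=2P$. For $Q/2=2^jP$ with $j\ge1$, their centres have the form
$mQ/6$, where $m\equiv(-1)^j\pmod3$ for the new windows and $m\equiv(-1)^{j-1}\pmod3$
for the old ones.

\emph{Step 4.} The slots lie in different new middle units, and one of them lies in an
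old window. So $I$ contains the stretch from this window to the next new window.

\emph{Closing moves.} The slots lie in different units of a band of period $Q/2$. For
$Q=2P_0$ they are separated by a piece with $\pi_0=-2$, and otherwise
$|I|\ge Q/2-P_0\ge Q/4$.
\end{proof}

In particular, each pair of slots is inverted only finitely often in the whole process.
The slots $(2j,z)$ and $(2j+1,z+1)$ have the same colour, so they are initially ordered
by time. No move inverts them. Step~0 affects them only if the gap between them is a
border, and then it orders them by $\pi_k$. So their order never depends on $z$.
Consequently, after the last step all tracks with $X=\Z$ have their times in the same
order. This order is $\prec_Y$, and it does not depend on $\prec_0$.

\section{The order of the gaps}\label{s:gaps}

A \emph{run} of period $M$, a power of two, is a set of gaps partitioned into translates
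$F+iM$, $i\in\Z$, of a set $F$ of size $O(1)$. These translates are its \emph{groups}.
We order a run by the van der Corput order of $i$, and from left to right inside a
group. The order $\prec_X$ will be a concatenation of runs that follows the process of
Section~\ref{s:slots}.

\medskip\noindent{\bf Assigning the gaps.}
The last step gets the gaps of rank $0$, which are the even gaps. They form one run,
with one group from the start of each low $0$-unit to the start of the next. Step~0 of
stage $k$ gets the $k$-borders. They form one run, with one group between any two
consecutive old windows.

Split the gaps of rank $k+2$ into eight classes modulo $2^{k+6}$, and give each of Steps
1--4 a class that contains no border. In Steps 2 and 3, number the members of the class
consecutively, and give the move of scale $2^{j+1}P$ those whose number has rank $j$. In
the same way, distribute the gaps of rank $1$ among the closing moves. The unused gaps
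of rank $k+2$ form an \emph{idle} run at the end of stage $k$. Now each move of scale $Q$
has an arithmetic progression of gaps, whose difference is a power of two between
$4Q/P_0$ and $64Q/P_0$.

The critical values of all these moves lie in an interval $[-C,C)$, where $C$ is an
absolute constant. We choose large powers of two $N$, then $K$, and then $P_0$. Cut
$[-C,C)$ into $K$ equal half-open \emph{arcs}. For a move of scale $Q$, split its
progression into $2K$ progressions, whose difference is at most $Q/1000$ since $P_0$ is
large, and delete the gaps in forbidden windows. This leaves $2K$ sets of period $Q$,
which we call \emph{screens}. By Lemma~\ref{l:sep}, every screen has a gap between any
two slots inverted by the move.

Each arc gets two screens, and from them two runs of period $NQ$. The groups of the
first run have centres $NQi$, those of the second have centres $NQ(i+1/2)$, and a group
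consists of the gaps of its screen within distance $5NQ/16$ of its centre. These $2K$
runs, taken arc by arc, form the \emph{strip} of the move. The remaining gaps of the
progression follow as an idle run. Every run outside the strips of the moves is regarded
as a strip by itself. This completes the definition of $\prec_X$, which does not depend
on $\prec_0$.

\begin{lemma}\label{l:dyadic}
The orders $\prec_X$ and $\prec_Y$ are dyadic.
\end{lemma}

\begin{proof}
It suffices to split the order recursively into two intervals, so that each part at
depth $h$ has as a period a power of two of size $2^{h+O(1)}$, with $O(1)$ elements per
period. Shifting the depth by a constant then gives the required partitions.

For $\prec_X$, split off the ranks $0,1,2,\ldots$ one at a time. Within a stage, $O(1)$
splits separate the steps. Within Step~2, Step~3 or the closing moves, split off the
moves by increasing scale; each time, the remainder is a progression of twice the
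previous difference. The gaps of a move form $O(1)$ runs, and a run is halved repeatedly
by the van der Corput order. For $\prec_Y$, separate the low, middle and high units,
split off the rungs by increasing period, and halve the rungs and the middle band in the
same way.
\end{proof}

\noindent{\bf The working order.}
The order $\prec_X$ does not offer the gaps in the sequence that the moves need, so we
use a second order $\prec^*$. It differs from $\prec_X$ only by permuting the groups of
each arc.

Fix a move of scale $Q$. Each $\delta\in\Z[\varphi]\cap[-C,C)$ \emph{selects} the group of
its arc whose centre $t$ satisfies $-NQ/4\le Q\ind\delta-t<NQ/4$. Two distinct elements of
$\Z[\varphi]$ that are close to each other have very different indices. So by taking $K$
large we make the groups selected by different elements of an arc lie as many multiples
of $NQ$ apart as we wish.

Let $\gamma=\varphi^{-9}$, so that $2\gamma<1/30$. For a group with centre $t$ and a scale
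$Q'$, put $\lambda_{Q'}=\{n\varphi\}$, where $n\ge t/Q'$ is the least integer with
$\{n\varphi\}<\gamma$. With the centres as positions, this is a labelling of scale $Q'$
with absolute constants. In $\prec^*$, each arc has first the unselected groups of its
first run, then the selected groups in the order of their values $\delta$, and then the
unselected groups of its second run. The unselected groups of each run are sorted by
$\lambda_{2Q}$.

We now open the gaps in the order $\prec^*$. Opening the group selected by $\delta$
changes the order of the slots from $<_\delta$ to $<_{\delta+}$, in the notation of
Lemma~\ref{l:move}. Opening a group of Step~0, or of the last step, sorts the units in
its stretch of time. Other groups have no effect. We claim that
\begin{equation}\label{e:local}
\text{two slots are exchanged only by a group that has a gap between them.}
\end{equation}
This is clear for Step~0 and for the last step. For a pair with critical value $\delta$,
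Lemma~\ref{l:move}(ii) gives a point $\bar t$ between the two times and within $O(Q)$ of
$Q\ind\delta$. The screen of the selected group has a gap between the two times. By
periodicity it has such a gap within distance $Q$ of $\bar t$. The group contains all
gaps of its screen within distance $NQ/16$ of $Q\ind\delta$, so for large $N$ it contains
this one.

Call a track \emph{regular} if $X$ is an initial segment of $\prec^*$. If no group is
partly open, the process defines an order on its slots; at limit moments we use that each
pair changes only finitely often. Now suppose that of a group $g_1<\dots<g_m$ exactly
$g_1,\ldots,g_j$ are open, where $0<j<m$. Let $<^-$ and $<^+$ be the orders before and
after this group. They refine a common ordered partition, into the level sets of
$\theta_\delta$ within the blocks of a move, and into units (or the parts of units not yet
united) otherwise. We keep the order of these classes. Within a class, order the slots of
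the track to the left of $g_{j+1}$ by $<^+$ and those to the right of $g_j$ by $<^-$. By
\eqref{e:local} the two orders agree on the slots between $g_j$ and $g_{j+1}$. Merge them
along these common slots, putting left slots before right slots whenever the common
slots do not force the opposite.

\begin{lemma}\label{l:local}
Two regular tracks with the same heights at the times $n,\ldots,n'$ order their slots at
the times $n$ and $n'$ in the same way.
\end{lemma}

\begin{proof}
Suppose that some group has both an open and a closed gap between $n$ and $n'$. Then
$g_j$ and $g_{j+1}$ lie between $n$ and $n'$, so the tracks have the same set $X$, and
the merging rule looks only at slots they share. Otherwise, on each track we can
completely open or completely close the partly open group, if there is one, without
changing the order of the pair or the heights from $n$ to $n'$. The two resulting sets of
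open gaps differ only in groups with no gap between $n$ and $n'$, and \eqref{e:local}
applies.
\end{proof}

Property (T3) requires the order $\prec_X$ when $Y=\emptyset$ and when $Y=\Z$. We therefore
turn $\prec_X$ into $\prec^*$ while $Y$ grows through the lower supporting ladder, and
turn it back while $Y$ grows through the upper one.

\begin{lemma}\label{l:ladder}
Let $J$ be the strip of a move, and let $\Lambda$ be the ordered set of the units of its
two supporting ladders. For each initial segment $\Gamma$ of $\Lambda$ there is an order
$\prec_\Gamma$ on $J$ such that the following hold.
\begin{itemize}
\item[\textnormal{(a)}] The order $\prec_\Gamma$ is $\prec_X$ if $\Gamma=\emptyset$ or
$\Gamma=\Lambda$, and it is $\prec^*$ if $\Gamma$ is the lower ladder.
\item[\textnormal{(b)}] If $\Gamma\subset\Gamma'$ and the two orders disagree on a pair of
gaps, then the window of some unit of $\Gamma'\setminus\Gamma$ lies between these gaps.
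\item[\textnormal{(c)}] The gaps preceding $J$, together with any initial segment of
$\prec_\Gamma$, form a balanced set.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be the scale of the move. We permute whole groups. For $j\ge1$, obtain the order
$O_j$ from $\prec_X$ by sorting, in each run, every class of $i$ modulo $2^j$ by
$\lambda_{2^jQ}$. For large $N$ there are no ties. On any fixed pair, $O_j$ agrees with
$\prec_X$ for large $j$. The order $O_0$ puts the selected groups last in each first run
and first in each second run, with the selected and the unselected groups each sorted by
$\lambda_{2Q}$. Every arrow in
\[
\cdots\to O_3\to O_2\to O_1\to O_0\to{\prec^*}
\]
is a move. Indeed, two consecutive sets sorted by $\lambda$ are labelled by $\lambda$ and
$\lambda+\gamma$, and the selected groups in $\prec^*$ are labelled by their values
$\delta$. In each block, every labelling takes values in an interval of length $1/30$.
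For two inverted groups we locate the point $\bar t$ of Lemma~\ref{l:move}(ii).

\begin{itemize}
\item The move $O_{j+1}\to O_j$ has scale $Q'=2^{j+1}Q$, and its blocks are the classes
modulo $2^j$. The centres are at least $2^jNQ$ apart, so $\bar t$ lies between the groups,
at distance at least $(0.23\cdot2^j-5/16)NQ\ge NQ'/30$ from both.
\item The move $O_1\to O_0$ has two labellings of scale $Q'=2Q$, and its blocks are the
runs. The corresponding distance is at least $(0.38-5/16)NQ\ge NQ'/30$.
\item The move $O_0\to{\prec^*}$ has scale $Q'=2Q$, and the selected groups of an arc
form a block. The labelling by $\delta$ has scale $Q$, with a constant $O(N)$. Here the
choice of $K$ makes the distance an arbitrarily large multiple of $NQ$.
\end{itemize}

By Lemma~\ref{l:move}(iv), adding a bounded element of $\Z[\varphi]$ of bounded index puts
all critical values of a block into $(0,1/2)$, or into $(1/2,1)$, as we prefer. A critical
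value $\delta$ then equals $\{n\varphi\}$ with $n=\ind\delta$. So it is the label of exactly
one unit of the rung of period $Q'$, and the window of this unit is within $O(Q')$ of
$Q'n$. By Lemma~\ref{l:move}(ii) and the estimates above, this window lies between the two
inverted groups, provided $N$ and then $K$ are large enough.

As $\Gamma$ grows through the rung of period $2^{j+1}Q$ of the lower ladder, we perform
$O_{j+1}\to O_j$, exchanging a pair when the unit labelled by its critical value joins
$\Gamma$. By Lemma~\ref{l:move}(i) we have a total order at all times. The two halves of
the rung of period $2Q$ perform $O_1\to O_0$ and $O_0\to{\prec^*}$. The reversed arrows are
moves with the same estimates, and the upper ladder performs them in the same way. This
proves (a) and (b).

Within a block, the labels and the indicator of being selected are piecewise linear
functions of $\{i\varphi\}$ with $O(1)$ pieces, after the groups are split into $O(1)$
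arithmetic progressions indexed by $i$. By Lemma~\ref{l:move}(iii), a set as in (c)
therefore consists of an initial segment of $\prec_X$, of $O(1)$ progressions of groups
restricted to index sets of the form \eqref{e:golden}, and of $O(1)$ further gaps. So it is
balanced.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
We identify $Y$ with a set of slots of the track. The family $\mathcal T$ consists of two
kinds of tracks.
\begin{itemize}
\item Regular tracks in which $X$ does not split the strip of a move, and $Y$ is any
initial segment of the slots.
\item For each move, with strip $J$, the tracks in which $Y$ is an initial segment of the
slots and $X$ consists of the gaps preceding $J$ and an initial segment of
$\prec_\Gamma$. Here $\Gamma$ is the set of units of $\Lambda$ that meet $Y$.
\end{itemize}
The second definition makes sense. If $\Gamma$ is the lower ladder, the track is regular.
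Otherwise $Y$ contains none or all of the slots between the ladders, and only the order on
the ladders matters, which is fixed during the move. Every unit meets the track, so
$\Gamma$ is an initial segment. Property (T3) holds by construction and by
Lemma~\ref{l:ladder}(a).

\emph{Property \textnormal{(T1)}.} Fix a range $R$ and data on it. We first note a fact about
tracks with these data whose open gaps are those preceding the strip $J$ of a move,
together with some subset of $J$:
\begin{equation}\label{e:count}
\text{the data determine the number of slots in $R$ of each unit of $\Lambda$.}
\end{equation}
For a closing move this holds because $0$-units depend only on time. For the other moves
and a window inside $R$, it is Observation~\ref{o:count}. A window cut by an end of $R$
contains no gap of $J$, so the heights on it are determined by the height at which the
track enters or leaves $R$.

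To show existence, let $x$ open gaps and $y$ marked times be prescribed. If $x=0$, take
$X=\emptyset$. Otherwise let $J$ be the strip containing the $x$-th gap of $R$ under
$\prec_X$. If $J$ does not belong to a move, let $X$ be the initial segment ending with this
gap. In both cases we can then choose $Y$ freely. If $J$ belongs to a move, take
$\Gamma=\emptyset$ when $y=0$. When $y>0$, \eqref{e:count} tells us in advance whether the
$y$-th slot of $R$ will lie between the ladders or in a unit of $\Lambda$, and in which
one. Accordingly, let $\Gamma$ be the lower ladder or the initial segment ending with this
unit. Choose an initial segment of $\prec_\Gamma$ that gives $x$ open gaps in $R$, and let
$Y$ end with the $y$-th slot of $R$ (or be empty). This track is in $\mathcal T$.

To show uniqueness, take two tracks of $\mathcal T$ with the same data. Suppose first that
$X_1$ and $X_2$ do not split the strip of the same move. Then they are nested, so they agree
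on $R$. If one of them splits the strip of a move, the other contains all or none of this
strip. So we can open or close the strip completely without affecting $R$. The track
becomes regular, and its marked slots in $R$ are still an initial segment of the slots in
$R$, by Lemma~\ref{l:local} or because the ladders are fixed. By Lemma~\ref{l:local} both
tracks now order the slots in $R$ in the same way, and hence $Y_1\cap R=Y_2\cap R$.

Suppose next that both split the strip $J$ of a move, with $\Gamma_1\subseteq\Gamma_2$. Let
$U\in\Gamma_2\setminus\Gamma_1$. Then $Y_1$ contains only slots preceding $U$, while $Y_2$
contains all slots preceding $U$ and a slot of $U$. By \eqref{e:count} and
$|Y_1\cap R|=|Y_2\cap R|$, the window of $U$ cannot lie inside $R$. By
Lemma~\ref{l:ladder}(b), the orders $\prec_{\Gamma_1}$ and $\prec_{\Gamma_2}$ agree on $R$,
so $X_1\cap R=X_2\cap R$. If both tracks are regular, Lemma~\ref{l:local} gives
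$Y_1\cap R=Y_2\cap R$. If not, one of them marks none or all of the slots between the
ladders, so the two sets are nested and again equal.

\emph{Property \textnormal{(T2)}.} The sets $X$ are balanced by Lemmas~\ref{l:dyadic}
and~\ref{l:ladder}(c). We show that all initial segments $Y$ are balanced. On any range, a
regular track agrees with one in which $X$ is empty or has a last element. By
Lemma~\ref{l:local} and passage to the limit, we may thus assume that $X=\emptyset$, where
Observation~\ref{o:dyadic} applies, or that we are in a particular strip.

In stage $k$, the set $Y$ consists of the slots of some whole cells of $\mathcal C_k$ and of
some slots of one more cell. The whole cells form an initial segment of $\prec_0$, of
density $\rho$, say. In an interval of times they occupy exactly the fraction $\rho$ of
each complete tile, and Observation~\ref{o:dyadic} applies to the two incomplete tiles. So
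they contribute a balanced set.

In the remaining cell, consider the intersections of an old and a new unit. An initial
part of the order made of complete bands is a union of $O(1)$ periodic families of such
intersections, because consecutive rungs combine to differences of the bands $G^Q$ or
$\hat G^Q$ and their upper counterparts. In the band or block where $Y$ ends, membership is
decided, up to $O(1)$ slots, by comparing at most two labels with constants, by
Lemma~\ref{l:move}(iii). Let $M$ be the least common period of the bands involved. For the
translates of one intersection by $iM$, these labels are piecewise linear functions of
$\{i\varphi\}$ with $O(1)$ pieces. So up to $O(1)$ slots we have $O(1)$ families of
translates with index sets of the form \eqref{e:golden}. Within a family all members have
the same size $O(1)$ on the track, by Observation~\ref{o:count}. This contribution is
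balanced as well.

After stage $0$, the same description of $Y$ holds, with an initial segment of $\prec_Y$ in
place of the whole cells and the complete bands.
\end{proof}

\section{A lower bound in every dimension}\label{s:lower}

We use Schmidt's theorem~\cite{Sch72}: there is a $c_0>0$ such that for any $n$ points in
the unit square, the number of points in some box $[0,x)\times[0,y)$ differs from $nxy$ by
at least $c_0\log n$. The reduction to discrepancy follows~\cite{Luby,CKNT09}, and the idea
of counting the rays that leave a coordinate plane comes from~\cite{CKST22}. The new step is
to examine the rays from many distant points in one small box where none of them leaves
the plane.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
If the conclusion fails for a CDS and a constant $c$, then all its segments with at most $m$
steps have Hausdorff distance at most $h(m)=c\log m+O(1)$. We show that $c\ge c_0/5$.

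Let $\Pi$ be the plane of the first two coordinates. For $p\in\Pi$, the segments from $p$ to
its upper right quadrant in $\Pi$ form a tree $T_p$. Call a vertex \emph{irregular} if it
does not have exactly one child. Consider a leaf at depth between $M/2$ and $2M$, for large
$M$, and prolong its segment to $4M$ steps. The leaf is not on the boundary of the quadrant,
so by monotonicity the prolongation leaves $\Pi$ at once and never returns. Different leaves
thus give different endpoints. The leaf is within $h(4M)$ of the new Euclidean segment, so
the last $d-2$ coordinates of the endpoint are $O(h(4M))$. Hence there are
$O(M\,h(4M)^{d-2})$ such leaves. At each depth, the number of vertices with two children
exceeds the number of leaves by one. So $T_p$ has $o(M^2)$ irregular vertices at these depths.

Fix $n\ge4$, let $M$ be a large multiple of $n$, and put $p_j=-\frac Mn(n-j,j)$ for $0<j<n$.
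By the count above, there is a point $w\in[0,M/n]^2$ such that the box $w+[0,n]^2$ contains
no irregular vertex of any $T_{p_j}$. In this box, the children of $(x,y+1)$ and $(x+1,y)$ in
$T_{p_j}$ lie in the same direction, since otherwise $(x+1,y+1)$ would have two parents or
none. So there is a set $A_j\subseteq\{0,\ldots,n-1\}$ such that on the $s$-th diagonal of the
box, $T_{p_j}$ goes up if $s\in A_j$ and to the right otherwise.

The sets $A_j$ form a chain. If not, there are consecutive elements $s<s'$ of some
$A_i\triangle A_j$ with $s\in A_i$ and $s'\in A_j$. The paths of the two trees starting at
$w+(s,0)$ are then digital segments that separate and meet again on diagonal $s'+1$, which
is impossible.

The first $n$ steps of $T_{p_j}$ from $w$ form a segment $S(w,w')$, so
\[
\bigl||A_j\cap[0,m)|-m|A_j|/n\bigr|\le h(n)\qquad\text{for }0\le m\le n.
\]
Let $\rho(m)$ be the proportion of upward steps among the last $m$ steps of $S(p_j,w')$. In
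the same way, $|\rho(m)-\rho(m')|\le h(m')/m$ for $m\le m'$. For the whole segment the
proportion is $j/n+O(1/n)$. Starting from $m=n$ and doubling $m$, we obtain
\[
\bigl||A_j|-j\bigr|\le\sum_{k\ge0}2^{-k}h(2^{k+1}n)+O(1)=2h(n)+O(1).
\]
Choose a permutation $\sigma$ of $\{0,\ldots,n-1\}$ with $A_j=\{s:\sigma(s)<|A_j|\}$ for all
$j$. By the last two estimates, the number of $s<m$ with $\sigma(s)<j$ differs from $mj/n$ by
at most $5h(n)+O(1)$. Schmidt's theorem for the points $(s/n,\sigma(s)/n)$ gives
$c_0\log n\le5c\log n+O(1)$, and we let $n\to\infty$.
\end{proof}

\section{Higher dimensions}\label{s:high}

The proof of Theorem~\ref{t:main} uses that in $\Z^3$ every side belongs to exactly two
corners, so that each corner can own one of its sides. In $\Z^d$, a planar direction is
shared by $2^{d-2}$ types, and this arrangement is no longer available. For $d\ge4$ we do
not know whether a CDS can satisfy (H), or even have Hausdorff distance $o(n)$. The proof of
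Theorem~\ref{t:lower} compares rays from different points, so it does not improve the bound
of~\cite{CKST22} for a single system of rays.

\end{document}
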